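\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sF}{\mathscr{F}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Syzygies on abelian surfaces: a short proof]{A short proof of the Reider-type theorem for syzygies on abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

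\begin{abstract}
K\"uronya and Lozovanu proved that an ample line bundle $L$ with $(L^2)\geq 5(p+2)^2$ on a complex abelian surface has property $(N_p)$ exactly when the surface contains no elliptic curve of degree at most $p+2$. We give short proofs of both implications. The deepest results used are the existence of Zariski decompositions and Kawamata--Viehweg vanishing.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $L$ be an ample line bundle on a complex projective variety $X$, and put $V=H^0(X,L)$. The section ring $R=\bigoplus_{h\geq 0}H^0(X,L^{\otimes h})$ is a graded module over $S=\Sym V$. The bundle $L$ has \emph{property $(N_p)$} if it is very ample and
\[
\Tor_i^S(R,\CC)_{j}=0\qquad\text{for } 0\leq i\leq p \text{ and } j\geq i+2 .
\]
Thus $(N_0)$ is projective normality, $(N_1)$ adds that the ideal of $X$ is generated by quadrics, and the later properties ask for linear syzygies among these quadrics.

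On an abelian variety, $L^{\otimes(p+3)}$ has property $(N_p)$ by a theorem of Pareschi \cite{P}. Lazarsfeld, Pareschi and Popa \cite{LPP} found a criterion that also applies to primitive bundles. It asks for an effective $\QQ$-divisor, numerically a little smaller than $\frac1{p+2}L$, whose multiplier ideal is the ideal of the origin. K\"uronya and Lozovanu \cite{KL} constructed such divisors on abelian surfaces by means of infinitesimal Newton--Okounkov polygons, and obtained an analogue of Reider's theorem for syzygies.

\subsection{Description of the main result}
This note gives a new proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{KL}}]\label{thm:main}
Let $L$ be an ample line bundle on a complex abelian surface $X$, and let $p\geq0$ be an integer such that $(L^2)\geq 5(p+2)^2$. The following conditions are equivalent.
\begin{enumerate}
\item Every elliptic curve $C\subseteq X$ has $(L\cdot C)>p+2$.
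\item $L$ has property $(N_p)$.
\end{enumerate}
\end{theorem}

The conditions $(C^2)=0$ and $(L\cdot C)\geq1$, which appear in the original statement, hold for every elliptic curve on $X$.

Other proofs of $(1)\Rightarrow(2)$ are known. The closest to ours, and the simplest we know of, is due to Ito \cite{I1} and works for $(L^2)>4(p+2)^2$. He builds the divisor required by \cite{LPP} by cutting down minimal log canonical centres, using inversion of adjunction and tie-breaking. One can replace \cite{LPP} by the basepoint-freeness threshold criterion of Jiang--Pareschi \cite{JP} and Caucci \cite{C}, which rests on the Fourier--Mukai transform; see also \cite[Section 4]{I2}. With the help of Bridgeland stability, Li, Song and Wang \cite{LSW} have recently lowered the bound to $(L^2)>2(p+2)^2$ for $p\geq1$. For $(2)\Rightarrow(1)$, both \cite{I1} and \cite{LSW} refer to \cite{KL}. There the free resolution of $X$ is restricted to the linear span of $C$ and studied with a lemma of Gruson--Lazarsfeld--Peskine. This argument is extended to arbitrary surfaces in \cite[Proposition 3.1]{AKL}.

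Our aim is simplicity, and we do not recover the better constants of \cite{I1} and \cite{LSW}. The proof below constructs no singular divisor. It uses no multiplier ideals, log canonical centres, Seshadri constants or Fourier--Mukai transforms, and it takes no result from the papers just discussed.

\subsection{Sketch of the proof}
Let $\pi\colon X'\to X$ be the blow-up of the origin, $E$ the exceptional curve, and $B=\frac1{p+2}L$. Consider the Zariski decomposition $\pi^*B-2E=P+N$. The first observation is that $N$ can be written down. One application of the Hodge index theorem shows that its components are disjoint proper transforms of elliptic curves $C$, with coefficients $2-(B\cdot C)$. Under condition (1) these coefficients are less than $1$, so $N$ is already a boundary to which Kawamata--Viehweg vanishing applies. Vanishing on the products $X\times(X')^k$ then gives $(N_p)$.

The second observation settles the converse. If $C$ is an elliptic curve of small degree, the nonzero map $H^1(X,\sO_X)\to H^1(C,\sO_C)$ factors through a group that vanishes under $(N_p)$.

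Several ideas are borrowed. The Zariski decomposition of $\pi^*B-2E$ is already the starting point of the constructions in \cite[Theorem 2.5]{KL} and \cite{I1}. Bauer and Szemberg \cite[Theorem A.1]{BS} combined Hodge index with adjunction to bound Seshadri constants (see also \cite[Section 3]{AKL}); we apply their estimate to the positive part instead of the polarization. The shape of a negative part made of curves of self-intersection $-1$ is noted, for instance, in \cite{BPS}. Working on a self-product goes back to Green \cite{G} and Inamdar \cite{In}, and doing so on a blow-up was suggested in \cite{BEL}. Section~\ref{sec:syz} is the argument of \cite{LPP} carried out on such a blow-up, with their Poincar\'e bundle computation replaced by completing a square.

\subsection{Notation and terminology}
From now on $X$ is a complex abelian surface with origin $o$, and $\pi\colon X'\to X$ and $E$ are as above, so that $K_{X'}=E$. An elliptic curve is a smooth curve of genus one. Numerical equivalence is written $\equiv$, and line bundles are identified with divisor classes.

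We freely use three elementary facts. The surface $X$ contains no rational curve. A morphism from an elliptic curve to $X$ is a translate of a homomorphism. Effective divisors on $X$ are nef.

\subsection{Organization of the paper}
Section~\ref{sec:zar} computes the negative part $N$. The implications $(1)\Rightarrow(2)$ and $(2)\Rightarrow(1)$ are proved in Sections~\ref{sec:syz} and~\ref{sec:conv}.

\section{Zariski decomposition and elliptic curves}\label{sec:zar}

\subsection{Two classical theorems}
We first state the two general results on which the proof rests.

\begin{theorem}[Zariski decomposition, {\cite[Theorem 2.3.19]{PAG}}]
A big $\QQ$-divisor on a smooth projective surface is a sum $P+N$ of a nef $\QQ$-divisor $P$ and an effective $\QQ$-divisor $N$, possibly zero, such that the components of $N$ are orthogonal to $P$ and have negative definite intersection matrix.
\end{theorem}

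\begin{theorem}[Kawamata--Viehweg vanishing, {\cite[Theorem 9.1.18]{PAG}}]\label{thm:KV}
Let $A$ be a line bundle on a smooth complex projective variety $Y$. Suppose that $A\equiv K_Y+H+\Delta$, where $H$ is a nef and big $\QQ$-divisor, and $\Delta$ is a $\QQ$-divisor with simple normal crossing support and coefficients in $[0,1)$. Then $H^i(Y,A)=0$ for all $i>0$.
\end{theorem}

\subsection{The negative part on the blow-up}

\begin{theorem}\label{thm:negative}
Let $B$ be an ample $\QQ$-divisor on $X$ with $(B^2)\geq5$. Then $D=\pi^*B-2E$ is big, and its Zariski decomposition $D=P+N$ satisfies $(P^2)\geq1$. The components of $N$ are pairwise disjoint. Each of them is the proper transform of an elliptic curve $C\subseteq X$ and has coefficient $2-(B\cdot C)$.
\end{theorem}

\begin{proof}
We have $(D^2)=(B^2)-4\geq1$ and $(D\cdot\pi^*B)>0$, so $D$ is big by Riemann--Roch. Moreover $(P^2)=(D^2)-(N^2)\geq1$. Put $e=(P\cdot E)\geq0$. If $E$ is a component of $N$ then $e=0$, and otherwise $e\leq(D\cdot E)=2$. So $0\leq e\leq2$.

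Let $\Gamma\neq E$ be a component of $N$, and put $C=\pi(\Gamma)$ and $m=(\Gamma\cdot E)=\mult_oC$. Since $(P\cdot\Gamma)=0$, the Hodge index inequality for the classes $P+eE$ and $\Gamma+mE$ reads
\[
\big((P^2)+e^2\big)\big((\Gamma^2)+m^2\big)\ \leq\ e^2m^2 .
\]
As $e^2/((P^2)+e^2)\leq\frac45$, we get $(\Gamma^2)\leq-m^2/5$. By adjunction on $X'$,
\begin{equation}\label{eq:genus}
2p_a(\Gamma)-2\ =\ (\Gamma^2)+m\ \leq\ m-\frac{m^2}{5}\ \leq\ \frac54\ <\ 2 .
\end{equation}
Hence $p_a(\Gamma)\leq1$. The curve $\Gamma$ is not rational, so it is smooth of genus one. Its image $C$ is then a translate of an abelian subvariety, that is, an elliptic curve. In particular $m\leq1$. Now \eqref{eq:genus} gives $(\Gamma^2)=-m$, and this number is negative, so $m=1$ and $(\Gamma^2)=-1$.

Since also $(E^2)=-1$, every component of $N$ has self-intersection $-1$. Two distinct components $\Gamma,\Gamma'$ satisfy $0>(\Gamma+\Gamma')^2=2(\Gamma\cdot\Gamma')-2$, so they are disjoint. The coefficient of a component $\Gamma$ is therefore $-(N\cdot\Gamma)=-(D\cdot\Gamma)$. For $\Gamma=E$ this would be $-2$, so $E$ does not occur. For the other components it is $2-(B\cdot C)$.
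\end{proof}

\section{Vanishing of syzygies}\label{sec:syz}

\subsection{Syzygies and the kernel bundle}
Let $L$ be ample and globally generated on $X$, and let $M$ be the kernel of the evaluation map $V\otimes\sO_X\to L$. For each $k\geq1$ there is an exact sequence of vector bundles
\begin{equation}\label{eq:wedge}
0\longrightarrow\wedge^kM\longrightarrow\wedge^kV\otimes\sO_X\longrightarrow\wedge^{k-1}M\otimes L\longrightarrow0 .
\end{equation}
We recall the standard translation of $(N_p)$ into cohomology (see \cite{L}), with its proof.

\begin{lemma}\label{lem:criterion}
An ample and globally generated line bundle $L$ on $X$ has property $(N_p)$ if and only if $H^1(X,\wedge^kM\otimes L^{\otimes h})=0$ for all $1\leq k\leq p+1$ and $h\geq1$.
\end{lemma}

\begin{proof}
The group $\Tor^S_{k-1}(R,\CC)_{k+h}$ is the homology of the Koszul complex
\[
\wedge^kV\otimes R_h\longrightarrow\wedge^{k-1}V\otimes R_{h+1}\longrightarrow\wedge^{k-2}V\otimes R_{h+2}.
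\]
By \eqref{eq:wedge}, the kernel of the second map is $H^0(X,\wedge^{k-1}M\otimes L^{\otimes(h+1)})$. Since $H^1(X,L^{\otimes h})=0$, the twist of \eqref{eq:wedge} by $L^{\otimes h}$ identifies the homology with $H^1(X,\wedge^kM\otimes L^{\otimes h})$. Finally, the vanishings for $k=1$ say that $R$ is generated in degree one, which makes the ample bundle $L$ very ample.
\end{proof}

\subsection{\texorpdfstring{Property $(N_p)$}{Property Np} when all elliptic curves have large degree}

\begin{theorem}\label{thm:vanishing}
In the situation of Theorem~\ref{thm:main}, assume condition $(1)$. Then $L$ is globally generated, and $H^1(X,M^{\otimes k}\otimes L^{\otimes h})=0$ for all $1\leq k\leq p+1$ and $h\geq1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(1)\Rightarrow(2)$]
The bundle $\wedge^kM$ is a direct summand of $M^{\otimes k}$, so Theorem~\ref{thm:vanishing} and Lemma~\ref{lem:criterion} give $(N_p)$.
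\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Put $n=p+2$ and $B=\frac1nL$. By Theorem~\ref{thm:negative} and condition (1),
\begin{equation}\label{eq:PN}
\tfrac1n\pi^*L-2E\ =\ P+N,
\end{equation}
where $P$ is nef, $(P^2)>0$, and $N$ has smooth support and coefficients in $[0,1)$.

\smallskip\noindent
\emph{Step 1: global generation.} Let $t_a$ be the translation by a point $a\in X$. Then
\[
\pi^*t_a^*L-E\ \equiv\ K_{X'}+\big(P+(n-1)\pi^*B\big)+N ,
\]
so Theorem~\ref{thm:KV} gives
\begin{equation}\label{eq:fibre}
H^i(X,L\otimes\sI_a)\ \cong\ H^i(X',\pi^*t_a^*L-E)\ =\ 0\qquad\text{for } i>0 .
\end{equation}
In particular $L$ is globally generated.

\smallskip\noindent
\emph{Step 2: passing to a product.} Let $Y=X\times(X')^k$. Write $x\colon Y\to X$ for the first projection, and $y_j\colon Y\to X$ for the projection to the $j$-th copy of $X'$ followed by $\pi$. Let $E_j,P_j,N_j$ be the pullbacks of $E,P,N$ from that copy, so that $K_Y=\sum E_j$. Consider the line bundle
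\[
A\ =\ h\,x^*L+\sum_{j=1}^k\big((x+y_j)^*L-E_j\big).
\]
We claim that $x_*A\cong M^{\otimes k}\otimes L^{\otimes h}$.

The map $\sigma\colon X\times X'\to X\times X$, $(a,z)\mapsto(a,a+\pi(z))$, is the blow-up of the diagonal, with exceptional divisor $X\times E$. Put $\sF=\sigma^*\pr_2^*L\otimes\sO(-X\times E)$, and let $q\colon X\times X'\to X$ be the first projection. Then
\[
q_*\sF\ =\ (\pr_1)_*\big(\pr_2^*L\otimes\sI_{\mathrm{diag}}\big)\ =\ \ker(V\otimes\sO_X\to L)\ =\ M ,
\]
and by \eqref{eq:fibre} the bundle $\sF$ has no higher cohomology on the fibres of $q$. Now $Y$ is the $k$-fold fibre product of $q$ over $X$, and $A$ is the tensor product of $x^*L^{\otimes h}$ with the $k$ pullbacks of $\sF$. The claim follows from base change and the K\"unneth formula on the fibres. By the Leray spectral sequence, $H^1(X,x_*A)$ injects into $H^1(Y,A)$. It remains to show that $H^1(Y,A)=0$.

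\smallskip\noindent
\emph{Step 3: completing a square.} The class of $L$ is given by a Hermitian form $|\cdot|^2$ on the universal cover of $X$. Every Hermitian form satisfies
\[
|u+v|^2\ =\ \tfrac1n|v|^2-\tfrac1{n-1}|u|^2+\tfrac1{n(n-1)}\,|nu+(n-1)v|^2 .
\]
Read this as an identity of divisor classes on $X\times X$, and pull it back by $(x,y_j)$. With $w_j=nx+(n-1)y_j\colon Y\to X$, we obtain
\[
(x+y_j)^*L\ \equiv\ \tfrac1n\,y_j^*L-\tfrac1{n-1}\,x^*L+\tfrac1{n(n-1)}\,w_j^*L .
\]
By \eqref{eq:PN} we have $\frac1ny_j^*L-2E_j=P_j+N_j$. Summing over $j$ gives $A\equiv K_Y+H+\sum N_j$, where
\[
H\ =\ \Big(h-\frac{k}{n-1}\Big)x^*L+\frac1{n(n-1)}\sum_{j=1}^kw_j^*L+\sum_{j=1}^kP_j .
\]
Since $h\geq1$ and $k\leq n-1$, every summand of $H$ is nef. So $H$ is nef, and all terms in the expansion of $(H^{2k+2})$ are nonnegative. One of them is a positive multiple of
\[
\big((w_1^*L)^2\cdot P_1^2\cdots P_k^2\big)\ =\ n^4\,(L^2)\,(P^2)^k\ >\ 0 ;
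\]
here we use that on each slice $X\times\{\mathrm{point}\}$ the map $w_1$ is a translate of multiplication by $n$. Hence $H$ is big. The divisors $N_j$ have smooth support and come from different factors, so $\sum N_j$ has simple normal crossing support and coefficients in $[0,1)$. Theorem~\ref{thm:KV} now gives $H^1(Y,A)=0$.
\end{proof}

\section{Elliptic curves of low degree and nonlinear syzygies}\label{sec:conv}

The remaining implication follows from a nonvanishing statement.

\begin{theorem}\label{thm:converse}
Let $L$ be an ample and globally generated line bundle on $X$, and let $C\subseteq X$ be an elliptic curve of degree $d=(L\cdot C)$ with $(L^2)>2d$. Then $d\geq2$ and $H^1(X,\wedge^{d-1}M\otimes L)\neq0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(2)\Rightarrow(1)$]
Suppose that $L$ has property $(N_p)$, so that it is globally generated. An elliptic curve of degree $d\leq p+2$ would satisfy $(L^2)>2d$. Theorem~\ref{thm:converse} would then contradict Lemma~\ref{lem:criterion} for $k=d-1$ and $h=1$.
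\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The space $W=H^0(C,L|_C)$ has dimension $d$, and $d\geq2$ because $L|_C$ is ample and globally generated. We have $(L-C)^2=(L^2)-2d>0$ and $(L\cdot(L-C))>0$. So $L-C$ is big, hence also nef, and $H^1(X,L-C)=0$ by Theorem~\ref{thm:KV}. Thus $V\to W$ is surjective.

Let $M_C$ be the kernel of $W\otimes\sO_C\to L|_C$, a bundle of rank $d-1$. Restriction to $C$ maps \eqref{eq:wedge} to the corresponding sequence on $C$, which gives a commutative square
\[
\begin{CD}
\wedge^dV\otimes\sO_X @>>> \wedge^{d-1}M\otimes L\\
@VVV @VVV\\
\wedge^dW\otimes\sO_C @>{\cong}>> \wedge^{d-1}M_C\otimes L|_C .
\end{CD}
\]
The bottom arrow is an isomorphism because $\wedge^dM_C=0$. Therefore the restriction map
\[
\wedge^dV\otimes H^1(X,\sO_X)\longrightarrow\wedge^dW\otimes H^1(C,\sO_C)
\]
factors through $H^1(X,\wedge^{d-1}M\otimes L)$, and it suffices to see that this map is nonzero. Its first factor $\wedge^dV\to\wedge^dW\cong\CC$ is surjective. By Hodge theory, its second factor is the complex conjugate of the restriction $H^0(X,\Omega^1_X)\to H^0(C,\Omega^1_C)$, which is nonzero because $\Omega_X^1$ is globally generated.
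\end{proof}

\begin{remark}
A proof of this implication through kernel bundles and Lazarsfeld--Mukai bundles is mentioned in \cite[Section 4]{KL}, but omitted there as lengthy. The argument above is short because the generator of $H^1(C,\sO_C)$ already comes from $X$, so no obstruction to lifting it has to be computed.
\end{remark}

\begin{thebibliography}{LSW}

\bibitem[AKL]{AKL} D. Agostini, A. K\"uronya and V. Lozovanu, \emph{Higher syzygies on surfaces with numerically trivial canonical bundle}, arXiv:1703.10203.

\bibitem[BPS]{BPS} Th. Bauer, P. Pokora and D. Schmitz, \emph{On the boundedness of the denominators in the Zariski decomposition on surfaces}, arXiv:1411.2431.

\bibitem[BS]{BS} Th. Bauer and T. Szemberg, \emph{Seshadri constants of abelian surfaces}, appendix to Th. Bauer, \emph{Seshadri constants and periods of polarized abelian varieties}, Math. Ann. \textbf{312} (1998), 607--623.

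\bibitem[BEL]{BEL} A. Bertram, L. Ein and R. Lazarsfeld, \emph{Vanishing theorems, a theorem of Severi, and the equations defining projective varieties}, J. Amer. Math. Soc. \textbf{4} (1991), 587--602.

\bibitem[C]{C} F. Caucci, \emph{The basepoint-freeness threshold and syzygies of abelian varieties}, Algebra Number Theory \textbf{14} (2020), 947--960.

\bibitem[G]{G} M. Green, \emph{Koszul cohomology and the geometry of projective varieties II}, J. Differential Geom. \textbf{20} (1984), 279--289.

\bibitem[In]{In} S. P. Inamdar, \emph{On syzygies of projective varieties}, Pacific J. Math. \textbf{177} (1997), 71--76.

\bibitem[I1]{I1} A. Ito, \emph{A remark on higher syzygies on abelian surfaces}, Comm. Algebra \textbf{46} (2018); arXiv:1710.01938.

\bibitem[I2]{I2} A. Ito, \emph{Basepoint-freeness thresholds and higher syzygies on abelian threefolds}, Algebr. Geom. \textbf{9} (2022); arXiv:2008.10272.

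\bibitem[JP]{JP} Z. Jiang and G. Pareschi, \emph{Cohomological rank functions on abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020), 815--846.

\bibitem[KL]{KL} A. K\"uronya and V. Lozovanu, \emph{A Reider-type theorem for higher syzygies on abelian surfaces}, Algebr. Geom. \textbf{6} (2019); arXiv:1509.08621.

\bibitem[L]{L} R. Lazarsfeld, \emph{A sampling of vector bundle techniques in the study of linear series}, in: Lectures on Riemann surfaces, World Scientific, 1989, 500--559.

\bibitem[PAG]{PAG} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[LPP]{LPP} R. Lazarsfeld, G. Pareschi and M. Popa, \emph{Local positivity, multiplier ideals, and syzygies of abelian varieties}, Algebra Number Theory \textbf{5} (2011), 185--196.

\bibitem[LSW]{LSW} C. Li, L. Song and X. Wang, \emph{Syzygies of polarized abelian surfaces: a Reider-type criterion}, arXiv:2608.27921.

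\bibitem[P]{P} G. Pareschi, \emph{Syzygies of abelian varieties}, J. Amer. Math. Soc. \textbf{13} (2000), 651--664.

\end{thebibliography}

\end{document}
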